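\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\T}{\mathscr{F}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\title[Stratified Mukai flops, fiber by fiber]
{A fiberwise proof of motivic invariance\\ under stratified Mukai flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

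\begin{document}

\begin{abstract}
By a theorem of Fu and Wang, the fiber product of a stratified Mukai
flop of type $A_{n,k}$, $D_{2k+1}$ or $E_{6,I}$ is an isomorphism of
Chow motives which respects the Poincar\'e pairing. We give a short
proof, the same for all three types.

A correspondence supported on the fiber product is determined by the
integers by which it multiplies the fundamental classes of the fibers.
For the fiber product itself these integers are signs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Wang \cite{Wa} conjectured that $K$ equivalent smooth complex
projective varieties have isomorphic Chow motives, through a canonical
correspondence. Lee, Lin and Wang \cite{LLW} confirmed this for
ordinary flops, using the graph closure, and for Mukai flops, using the
fiber product; see also \cite{FHP}. Chaput and Fu \cite{CF} treated the
open local model of type $E_{6,I}$. Fu and Wang \cite{FW} then showed
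that the fiber product works for global stratified Mukai flops.

There are more general results with weaker conclusions. De Cataldo and
Migliorini \cite{dCM} decompose the rational motive of a semismall
resolution. Liu \cite{Liu} obtains non-canonical isomorphisms for
semismall flops, with coefficients in a noetherian local ring. Rampazzo
and Zhang \cite{RZ} obtain rational isomorphisms for simple $K$
equivalences. These results do not say whether the fiber product of a
stratified flop is invertible. The purpose of this note is to give a
direct proof that it is.

\subsection{Stratified Mukai flops}\label{def}

Each type comes with a pair $M$, $M'$ of dual Hermitian symmetric
spaces of Picard number one:
\[
\begin{array}{l|l|l}
\text{type} & M,\ M' & \text{next type}\\ \hline
A_{n,k}\ \ (2k<n+1) & G(k,n+1),\ G(n+1-k,n+1) & A_{n-2,k-1}\\
D_{2k+1} & \text{the two spinor varieties of } SO_{4k+2} & D_{2k-1}\\
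E_{6,I}\ \ (k=2) & E_6/P_1,\ E_6/P_6 & \text{usual Mukai flop}
\end{array}
\]
Let $X\xrightarrow{\psi}\bar X\xleftarrow{\psi'}X'$ be birational
morphisms from smooth projective varieties onto a normal variety. Let
$S_1\supset\dots\supset S_k$ be closed subvarieties of $\bar X$, with
reduced inverse images $F_j\subset X$ and $F_j'\subset X'$. We write
$S,F,F'$ for $S_k,F_k,F_k'$, and $\bar Y,Y,Y'$ for the blow-ups of
$\bar X,X,X'$ along them. The map $f\colon X\dashrightarrow X'$ is a
\emph{Mukai flop} of the given type if:
\begin{itemize}
\item[(i)] $\psi$ and $\psi'$ are isomorphisms over
$\bar X\setminus S_1$;
\item[(ii)] $S$ is smooth, $F\to S$ and $F'\to S$ are bundles with
fibers $M$ and $M'$, and on these fibers $N_{F/X}$ and $N_{F'/X'}$
restrict to $T^*M$ and $T^*M'$;
\item[(iii)] for $k=1$, $f$ is a usual Mukai flop, so that
$Y=\bar Y=Y'$. For $k\ge2$, the maps $Y\to\bar Y\leftarrow Y'$ and the
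proper transforms of the $F_j$, $F_j'$ define a Mukai flop
$g\colon Y\dashrightarrow Y'$ of the next type.
\end{itemize}
This is the definition of \cite{FW}, except that (ii) is imposed only
on fibers. Twisted flops are therefore included. As in \cite{FW}, $X$
is not assumed to be locally isomorphic to a standard model.

The maps in (iii) come from the fact that
\begin{equation}\label{ideal}
\text{the ideal of $S$ generates the ideals of $F$ and $F'$.}
\end{equation}
We also record why $f$ is a flop. If $H$ is an ample line bundle on $X$
and $H'$ is its transform on $X'$, then
\begin{equation}\label{flop}
\text{$H'$ is anti-ample on the fibers $M'$.}
\end{equation}
Indeed $f$ is a usual Mukai flop away from $S_2$, so $H'$ is negative
on the lines contracted over $S_1\setminus S_2$. These lines specialize
to effective curves in $M'$, and $\Pic M'=\mathbb Z$.

\begin{remark}
No hypothesis is hidden here. Let $J$ be the ideal of $F$.
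Grauert--Riemenschneider vanishing on $T^*M$ gives
$H^1(M,\Sym^iT_M)=0$ for all $i$. By the theorem on formal functions,
the ideal $\psi_*J$ of $S$ maps onto $\psi_*(J/J^2)$. As $T_M$ is
globally generated, \eqref{ideal} follows. For $k=1$ the bundle $T_M$
is very ample, whence $Y=\bar Y$. For $k\ge2$ it is not ample, so
$Y\to\bar Y$ contracts a curve over each point of $S$. By induction
$S_1\setminus S_2$ is thus dense in $S_1$, even if $S_1$ is reducible.
\end{remark}

\subsection{Main result}

Put $S_0=\bar X$ and $S_{k+1}=\emptyset$. Let $Z_j$ be the closure of
the part of $X\times_{\bar X}X'$ lying over $S_j\setminus S_{j+1}$. By
(ii) and (iii) it has pure dimension $\dim X$. The fiber product
correspondence is
\[
\T=[Z_0]+\dots+[Z_k].
\]
It is also the cycle of the scheme $X\times_{\bar X}X'$
(Remark~\ref{reduced}). We denote transposes by a superscript $\top$.
Chow groups have integer coefficients.

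\begin{theorem}[{\cite[Theorem 1.1]{FW}}]\label{main}
For a Mukai flop of type $A_{n,k}$, $D_{2k+1}$ or $E_{6,I}$,
\[
\T^\top\circ\T=\Delta_X,\qquad \T\circ\T^\top=\Delta_{X'}.
\]
Hence $\T$ is an isomorphism between the Chow motives of $X$ and $X'$,
and it preserves the Poincar\'e pairing on cohomology.
\end{theorem}

The paper \cite{FW} also contains a separate theorem on quantum
corrections, which we do not discuss.

\subsection{Outline of the proof}

In Section~2 we attach to a correspondence an integer valued function
on the base, its \emph{multiplier}. It determines the correspondence
and turns composition into multiplication. So it suffices to show that
the multiplier of $\T$ is $(-1)^r$, where $r$ is the fiber dimension.
In Section~3 we find a cycle with this multiplier on the open local
model. In Section~4 we show, by induction on $k$, that $\T$ specializes
to that cycle.

Two constructions are shared with \cite{LLW} and \cite{FW}: the
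degeneration to the normal cone, and the Grothendieck--Springer
deformation of $T^*M$, which we use in the form given in \cite{CF}.
Limits of graphs of isomorphisms were used earlier by Huybrechts
\cite{Huy}. The idea of composing correspondences on a semismall fiber
product and testing them on fibers comes from Springer theory \cite{CG}
and from \cite{dCM}. Lemma~\ref{faithful} is an elementary instance of
it.

The saving comes from following one integer through the degeneration,
where \cite{FW} follows all Chow classes. This removes the criterion
based on the moving lemma, the projective local models and their
deformation to stratified ordinary flops, the lifting and gluing of
classes, the identity principle, and the separate degeneration of the
Poincar\'e pairing. We use no result of \cite{FW} or \cite{LLW}, and we
do not use the decomposition theorem.

\section{Multipliers of correspondences}

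Let $X\xrightarrow{\psi}B\xleftarrow{\psi'}X'$ be any projective
morphisms with $X$ and $X'$ smooth of pure dimension $d$. We call this
diagram \emph{admissible} if, for every point $b\in B$, the reduced
fibers $X_b$ and $X_b'$ are smooth, irreducible and of the same
dimension $r=r(b)$, and
\[
\int_{X_b}c_r(N_{X_b/X})\ne0,\qquad
\int_{X'_b}c_r(N_{X'_b/X'})\ne0.
\]
Then $X\to B\leftarrow X$ is admissible too. A stratified Mukai flop is
admissible: over $S$ these numbers are $\pm\chi(M)$ and $\pm\chi(M')$,
and elsewhere one uses induction on $k$.

A \emph{correspondence} is a class $\gamma\in A_d(X\times_BX')$. Write
$p,p'$ for the two projections and $\delta$ for diagonal embeddings.
Correspondences act and compose by refined Gysin maps:
\[
\gamma_*\alpha=p'_*\delta_X^!(\alpha\times\gamma),\qquad
\gamma'\circ\gamma=p_{13*}\delta_{X'}^!(\gamma\times\gamma').
\]
Here $\gamma_*$ maps $A_*(\psi^{-1}T)$ to $A_*(\psi'^{-1}T)$ for any
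closed $T\subset B$, and preserves dimension. Gysin maps commute with
each other and with proper push-forward
\cite[Theorems 6.2 and 6.4]{Ful}, so
$(\gamma'\circ\gamma)_*=\gamma'_*\gamma_*$.

Let $i\colon X_b\to X$ be the inclusion. The \emph{multiplier}
$m_\gamma(b)\in\mathbb Z$ is defined by
\[
\gamma_*[X_b]=p'_*\,i^!\gamma=m_\gamma(b)\,[X'_b]
\quad\text{in } A_r(X_b')=\mathbb Z\,[X_b'].
\]
It is additive in $\gamma$, and
\begin{equation}\label{mult}
m_\Delta=1,\qquad m_{\gamma'\circ\gamma}=m_{\gamma'}\,m_\gamma .
\end{equation}

\begin{lemma}\label{faithful}
For an admissible diagram $\dim X\times_BX'\le d$, so a correspondence
is just a cycle. It is determined by its multiplier.
\end{lemma}

\begin{proof}
By generic smoothness, $B$ is a finite disjoint union of smooth
irreducible locally closed subsets $T$ whose reduced inverse images
$X_T$, $X_T'$ are smooth over $T$. For $b\in T$, the bundles
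$N_{X_b/X}$ and $N_{X_T/X}|_{X_b}$ have the same Chern classes. Since
$c_r\neq0$, we get $\codim X_T\ge r$. So the variety
$Z_T=X_T\times_TX_T'$ has dimension $\dim X_T+r\le d$.

Let $\gamma=\sum a_T[\overline{Z_T}]$ be a nonzero $d$-cycle. Choose
$T$ of largest dimension with $a_T\ne0$, and let $b\in T$ be general.
Over a neighborhood of $b$ we have $\gamma=a_T[Z_T]$. The excess
intersection formula \cite[Theorem 6.3]{Ful} gives
\[
i^![Z_T]=c_r(N_{X_T/X})\cap[X_b\times X_b'].
\]
Thus $m_\gamma(b)=a_T\int_{X_b}c_r(N_{X_b/X})\ne0$.
\end{proof}

\begin{lemma}\label{basechange}
Let $\gamma$ be a correspondence on an admissible diagram.
\begin{itemize}
\item[(a)] Let $B_1\to B$ be either a smooth morphism, or the inclusion
of the zero scheme of $c$ functions which cut out smooth subschemes of
codimension $c$ in $X$ and $X'$. Then the diagram over $B_1$ is
admissible, and the pull-back of $\gamma$ has as multiplier the
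pull-back of $m_\gamma$.
\item[(b)] Let $T\subset B$ be smooth, closed and irreducible, with
$X_T$ and $X_T'$ smooth over $T$. Then $m_\gamma$ is constant on $T$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The fibers do not change, and their normal bundles change only by
trivial subbundles or quotients. The map $i$ factors through
$X\times_BB_1$, so $i^!\gamma$ can be computed there
\cite[Proposition 6.5 and Theorem 6.5]{Ful}.

(b) For dimension reasons $\gamma_*[X_T]=m[X_T']$ for some integer $m$.
Applying the Gysin map of a point $b\hookrightarrow T$ gives
$\gamma_*[X_b]=m[X_b']$.
\end{proof}

\section{Deformation of the open local model}

Write $M=G/P$ with $G$ simple. There is an element $\eta\in\fg$ whose
adjoint action has eigenvalues $-1,0,1$, with eigenspaces
$\fn^-,\fl,\fn$, such that $P$ has Lie algebra $\fl\oplus\fn$. Let
$P^-$ be the opposite parabolic subgroup. Then $G/P^-\cong M'$, and
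$L=P\cap P^-$ is the centralizer of $\eta$. We use the following
standard fact \cite[Proposition 3.3 and Example 3.5]{Na}. The Springer
maps
\[
T^*M=G\times^P\fn\longrightarrow\fg\longleftarrow
G\times^{P^-}\fn^-=T^*(G/P^-)
\]
are birational onto the same image and contract no divisor. The
resulting birational map is a flop: it takes ample line bundles to
anti-ample ones.

\begin{proposition}\label{model}
Put $N=T^*M$ and $N'=T^*M'$, and let $N\to C\leftarrow N'$ be
admissible with $C$ affine. Assume that both maps are isomorphisms over
$C^\circ=\{r=0\}$. Assume also that an ample line bundle $H$ on $M$ and
an anti-ample one on $M'$ have the same pull-back to $C^\circ$.

Then there is a correspondence $\Gamma_0$ with multiplier $(-1)^r$ in
which the zero section $M\times M'$ has coefficient $1$.
\end{proposition}

\begin{proof}
\emph{Reduction to the standard flop.} By Stein factorization, the
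fibers of $N\to C$ are those of $N\to\Spec H^0(N,\mathscr O)$. So this
map contracts the same curves as the Springer map, and likewise for
$N'$. Hence $N$, $N'$ and $T^*(G/P^-)$ are isomorphic in codimension
one. The bundle $H^{-1}$ becomes ample on the last two, so
\[
N'=\Proj\bigoplus_{j\ge0}H^0(N,H^{-j})=T^*(G/P^-).
\]
The zero sections correspond, being the only complete subvarieties of
their dimension. Stein factorization also shows that the fibers and the
set $N\times_CN'$ do not depend on $C$. We may thus replace $C$ by any
affine base of this flop over which $N$ and $N'$ are projective with
connected fibers.

\emph{The cycle.} Consider
\[
\E=G\times^P(\CC\eta\oplus\fn),\qquad
\E'=G\times^{P^-}(\CC\eta\oplus\fn^-).
\]
The coefficient $t$ of $\eta$ makes these smooth families over $\CC$,
with central fibers $N$ and $N'$. Both are projective over
$\fg\times\CC$. For $t\ne0$ we have $t\eta+\fn=P\cdot t\eta\cong P/L$,
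and similarly for $P^-$. So $\E_t$ and $\E_t'$ both map isomorphically
onto $G\cdot t\eta\cong G/L$.

Let $\bar\E$ be the normalization of the common image of $\E$ and
$\E'$. The fibers over $\bar\E$ are connected by Zariski's main
theorem, so we may take $C=\{t=0\}\subset\bar\E$. The diagram
$\E\to\bar\E\leftarrow\E'$ is then admissible. Let $\Gamma$ be the
closure of the graph
\[
\{([a,t\eta],[a,t\eta]) : a\in G,\ t\ne0\}\subset\E\times_{\bar\E}\E',
\]
and let $\Gamma_0$ be its pull-back to $C$. The graph lies over the
open orbit $U=G/L$ of $M\times M'$, and the part of $\Gamma$ over $U$
is $U\times\CC$. So $M\times M'$ has coefficient $1$ in $\Gamma_0$.

\emph{The multiplier.} The cycle $\Gamma^\top\circ\Gamma-\Delta_\E$ has
dimension $\dim N+1$ and is supported on $N\times_CN$. It vanishes by
the dimension bound of Lemma~\ref{faithful}. By \eqref{mult} and
Lemma~\ref{basechange}(a), the integer $m=m_{\Gamma_0}(b)$ is therefore
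$\pm1$ for every $b\in C$.

To find the sign, use the ample classes $h=c_1(M)$ and $h'=c_1(M')$. On
$U$ we have $h+h'=c_1(U)=0$, because $\fn$ and $\fn^-$ are dual
$L$-modules. Thus $(h+h')\cap\Gamma$ is supported on the principal
divisor $t=0$, and its pull-back $(h+h')\cap\Gamma_0$ to that divisor
is zero. The class $z=i^!\Gamma_0\in A_r(N_b\times N_b')$ therefore
satisfies
\[
(h+h')\cap z=0,\qquad p_*z=[N_b],\qquad p'_*z=m[N_b'],
\]
where the second equality comes from $p_*\Gamma=[\E]$. It follows that
\[
\int_{N_b}h^r=\int_z h^r=(-1)^r\int_z h'^{\,r}
=(-1)^r\,m\int_{N_b'}h'^{\,r}.
\]
The two outer integrals are positive, so $m=(-1)^r$.
\end{proof}

\section{Degeneration of the fiber product}

\subsection{Setup}\label{setup}

We return to a stratified Mukai flop $f$. Fix $s\in S$, with fibers $M$
and $M'$. After replacing $\bar X$ by an affine neighborhood of $s$,
choose generators $v=(v_1,\dots,v_q)$ of the ideal of $S$. Choose also
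functions $u=(u_1,\dots,u_{\dim S})$ which cut out the reduced point
$s$ on $S$. Let
\[
W=\overline{\{(x,t,w) : t\ne0,\ v(x)=tw\}}\subset X\times\CC\times\CC^q,
\]
and define $\bar W$ and $W'$ in the same way from $\bar X$ and $X'$. By
\eqref{ideal}, $W$ is the deformation to the normal cone of $F$. It is
smooth over $\CC$, with $W_t=X$ for $t\neq0$ and $W_0=N_{F/X}$. The
same holds for $W'$.

The diagram $W\to\bar W\leftarrow W'$ consists of two parts.
\begin{itemize}
\item Over $w=0$ it is
$F\times\CC\to S\times\CC\leftarrow F'\times\CC$. For each $t$ the
normal bundles are $N_{F/X}$ and $N_{F'/X'}$.
\item Over $w\ne0$ it is the base change of $Y\to\bar Y\leftarrow Y'$
by a $\CC^*$-bundle. Indeed $t$ is determined by $x$ and $w$, and
$(x,[w])$ runs over the blow-up $Y\subset X\times\PP^{q-1}$; likewise
for $\bar W$ and $W'$.
\end{itemize}
In particular it is admissible, and both maps are isomorphisms over
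$\bar W^\circ=\{r=0\}$.

Let $C\subset\bar W$ be the affine scheme $t=u=0$, with vertex
$o=(s,0,0)$. Its inverse images are $N=T^*M$ and $N'=T^*M'$, and
$N\to C\leftarrow N'$ is admissible by Lemma~\ref{basechange}(a). The
pull-backs to $\bar W^\circ$ of the bundles $H$, $H'$ in \eqref{flop}
agree for $t\ne0$. They differ by components of the smooth principal
divisor $t=0$, so they agree on $C^\circ$. Hence
Proposition~\ref{model} applies to $C$.

\subsection{The multiplier of the fiber product}

\begin{proposition}\label{sign}
For every stratified Mukai flop, $m_\T=(-1)^r$.
\end{proposition}

\begin{proof}
We use induction on $k$. The claim holds for the fiber product $\T^g$
of $Y\to\bar Y\leftarrow Y'$, which is the diagonal if $k=1$. So it
holds for $\T$ outside $S$. By Lemma~\ref{basechange}(b), it remains to
check it at a general point $s$ of each component of $S$.

In the notation of \ref{setup}, let $\F$ be the closure of
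$\T\times\CC^*$ in $W\times_{\bar W}W'$, and let $\Lambda$ be its
pull-back to $C$. We claim that $\Lambda$ is the cycle $\Gamma_0$ of
Proposition~\ref{model}.

The cycle $\T^g$ is the sum of the proper transforms of
$Z_0,\dots,Z_{k-1}$. So over $w\ne0$, $\F$ is the pull-back of $\T^g$.
By Lemma~\ref{basechange}(a), $m_\Lambda=(-1)^r=m_{\Gamma_0}$ on
$C\setminus\{o\}$. By Lemma~\ref{faithful}, $\Lambda$ and $\Gamma_0$
agree over $C\setminus\{o\}$.

The only component over $o$ is $M\times M'$. The closure of
$Z_k\times\CC^*$ is $(F\times_SF')\times\CC$, which contributes
$[M\times M']$ to $\Lambda$. For $j<k$, the closure of
$Z_j\times\CC^*$ lies over $Z_j$, which does not contain $M\times M'$
because $s$ is general. So $M\times M'$ has coefficient $1$ in
$\Lambda$, as it has in $\Gamma_0$. This proves the claim.

Now apply Lemma~\ref{basechange}(a) at $t=1$ and on $C$, and
Lemma~\ref{basechange}(b) along $w=0$:
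\[
m_\T(s)=m_\F(s,1,0)=m_\F(s,0,0)=m_{\Gamma_0}(o)=(-1)^{\dim M}.
\qedhere
\]
\end{proof}

\subsection{Motives and the Poincar\'e pairing}

\begin{proof}[Proof of Theorem \ref{main}]
The arguments above are symmetric in $X$ and $X'$, so both $\T$ and
$\T^\top$ have multiplier $(-1)^r$. By \eqref{mult}, $\T^\top\circ\T$
has multiplier $1$. By Lemma~\ref{faithful} it equals $\Delta_X$ as a
cycle on $X\times_{\bar X}X$. In the same way
$\T\circ\T^\top=\Delta_{X'}$. Pushed forward to $X\times X$ and
$X'\times X'$, these equalities say that $\T$ and $\T^\top$ are inverse
isomorphisms of Chow motives. Finally, for $\alpha,\beta\in H^*(X)$,
\[
(\T\alpha\,.\,\T\beta)_{X'}=(\alpha\,.\,\T^\top\T\beta)_X
=(\alpha\,.\,\beta)_X. \qedhere
\]
\end{proof}

\begin{remark}\label{reduced}
The scheme $X\times_{\bar X}X'$ is generically reduced, so its cycle is
$\T$. By induction it is enough to check this at a general point of
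$Z_k$. A tangent vector there is a pair $(\xi,\xi')$ with
$d\psi(\xi)=d\psi'(\xi')$. Since $dv(\xi)=dv(\xi')$, the normal
components of $\xi$ and $\xi'$ give a point of the cone $N\times_CN'$
over a general point of $M\times M'$. This cone has dimension at most
$\dim(M\times M')$, so the normal components vanish. Thus $(\xi,\xi')$
is tangent to the smooth variety $Z_k$.
\end{remark}

\begin{example}
For a usual Mukai flop with $M=\PP^r$, the graph closure $Z_0$ has
multiplier $(-1)^{r-1}r$ on $S$, and $Z_1$ has multiplier
$(-1)^r(r+1)$. Their sum is $(-1)^r$. As $r\geq2$, the graph closure
alone has no inverse among integral correspondences over $\bar X$.
\end{example}

\end{document}
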